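\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Xn}{X_{n,\lambda}}
\newcommand{\Qn}{Q_{n,\lambda}}
\newcommand{\po}{\tilde{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{con}[thm]{Construction}

\begin{document}

\title[Orbit space of periodic tridiagonal matrices]{An elementary model for the orbit space of isospectral periodic tridiagonal matrices}
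\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hermitian periodic tridiagonal matrices with a given simple spectrum form a compact space with a torus action. Ayzenberg found the image and the fibers of the function induced on the orbit space by the product of off-diagonal entries, and determined the homeomorphism type of the orbit space. We give a short self-contained proof, by identifying the orbit space with the subset of $\Co\times\Co^{n-1}$ defined by the equations $|w_j|^2=h_j-2(|z|\pm\re z)$. Where the product is nonzero, this comes from completing a square. Near the zero fiber it comes from the flow of one vector field. Spectral curves, the Toda lattice, Tomei's theorem and permutohedral tilings are not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geqslant 3$ and $\lambda=(\lambda_1<\cdots<\lambda_n)$. Denote by $\Xn$ the space of matrices
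\[
L=L(a,b)=\begin{pmatrix}
a_1 & b_1 & & \overline{b}_n\\
\overline{b}_1 & a_2 & \ddots & \\
 & \ddots & \ddots & b_{n-1}\\
b_n & & \overline{b}_{n-1} & a_n
\end{pmatrix},\qquad a\in\Ro^n,\quad b\in\Co^n,
\]
whose characteristic polynomial is $F(x)=\prod_{i=1}^n(x-\lambda_i)$. The $(n-1)$-dimensional torus $T$ of diagonal unitary matrices modulo scalars acts on $\Xn$ by conjugation. The product $B=b_1\cdots b_n$ is invariant, so it induces a map $\po\colon\Qn\to\Co$ on the orbit space $\Qn=\Xn/T$.

Ayzenberg \cite{Ay} proved that the image of $\po$ is a region bounded by two parabolic arcs, and that every fiber is a torus of an explicitly given dimension. He deduced the homeomorphism type of $\Qn$, which is $S^4\times (S^1)^{n-3}$ for generic $\lambda$, and found the spectra for which $\Xn$ is not a manifold. The case $n=3$ is the theorem of Buchstaber and Terzi\'c on the orbit space of the flag manifold, see \cite{BT}.

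The proof in \cite{Ay} has two parts. For $B\neq0$ it uses the spectral curve of the discrete Schr\"odinger operator and van Moerbeke's parametrization of isospectral tori \cite{VanM}. For $B=0$ it uses Tomei's theorem \cite{Tomei} to cut the fiber into $n$ permutohedra, and matches their gluing with a quotient of a Voronoi tiling. There is also a matrix approach to the inverse spectral problem with $B\neq0$. It was developed by Ferguson \cite{Fer}, Boley and Golub \cite{BG}, and Xu and Jiang \cite{XJ}, and extended to complex $B$ by Bebiano and Tyaglov \cite{BeT}. That approach does not describe the zero fiber.

Here we obtain the image, all fibers, and the topology of $\Qn$ from one explicit model, see Theorem~\ref{thmModel} and its corollaries. Section~\ref{secNonzero} treats $B\neq0$. The coordinates used there are a variant of those in \cite{VanM,Fer}, and the two identities behind them are known, see \cite[Sections 2, 3]{BeT}. We complete a square where \cite{BeT} solves a quadratic equation. This gives round circles, with no branches to choose or to glue.

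The main simplification is in Section~\ref{secZero}: the zero fiber need not be analyzed at all. We increase the vanishing numbers $|b_i|^2$ and compensate for the change of the characteristic polynomial inside the tridiagonal blocks. The resulting flow carries the zero fiber onto a nonzero one, and it also trivializes $\po$ near $0$. This is the standard construction of a collar on a manifold with corners; see \cite{Rau} for related ideas in real semistable degenerations. In Section~\ref{secSmooth} the same computations show exactly when $\Xn$ is a manifold. The permutohedral cell structure and the cohomology computations of \cite{Ay} are further results, which we neither use nor reprove.

\section{Torus action and Jacobi matrices}\label{secPrelim}

Put $c_i=|b_i|^2$. In the expansion of $\det(xI-L)$ the two $n$-cycles contribute $-B$ and $-\overline{B}$. All other terms come from products of disjoint transpositions, and depend only on $a$ and $c$. Therefore
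\begin{equation}\label{eqChar}
\det(xI-L)=P_{a,c}(x)-2\re B,
\end{equation}
where $P=P_{a,c}$ is monic of degree $n$ and its coefficients are real polynomials in $(a,c)\in\Ro^{2n}$. For $s\in\Ro$ and $r\geqslant0$ let
\[
S(s,r)=\{(a,c)\in\Ro^n\times\Ro_{\geqslant0}^n\mid P_{a,c}=F+2s,\ \ c_1\cdots c_n=r^2\}.
\]

The torus multiplies $b_1,\ldots,b_n$ by arbitrary unit complex numbers with product $1$. Hence, whenever $c_1\cdots c_n=|z|^2$, the vectors $b$ with $|b_i|^2=c_i$ and $B=z$ form exactly one orbit. (If some $b_i$ vanishes, the multipliers of the other entries are unconstrained.) Since $\Xn$ is compact, we may identify the topological spaces
\begin{equation}\label{eqOrbits}
\Qn=\{(z;a,c)\mid z\in\Co,\ (a,c)\in S(\re z,|z|)\},\qquad \po(z;a,c)=z.
\end{equation}

A \emph{Jacobi matrix} is a real symmetric tridiagonal matrix $J$ with positive entries next to the diagonal. An eigenvector of $J$ is determined recursively by its first entry. So the eigenvalues $\mu_1<\cdots<\mu_k$ are simple, and there are unique unit eigenvectors $\psi_j$ with $\psi_j(1)>0$. We recall a classical fact, see e.g. \cite{dBG}, together with its proof.

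\begin{lem}\label{lemJacobi}
The map $J\mapsto(\mu,f)$, where $f=(\psi_1(1),\ldots,\psi_k(1))$, is a diffeomorphism from the Jacobi matrices of size $k$ onto the pairs consisting of a strictly increasing $k$-tuple and a unit vector with positive entries.
\end{lem}

\begin{proof}
The map is smooth because the eigenvalues are simple. In the basis $\psi_j$, the matrix $J$ becomes $D=\diag(\mu)$ and the first standard vector becomes $f$. Now $D$ has a Jacobi matrix in an orthonormal basis $e_1=f,e_2,\ldots,e_k$ exactly when $De_i\in\langle e_1,\ldots,e_i\rangle+\Ro_{>0}e_{i+1}$ for $i<k$. This means that the basis is the Gram--Schmidt orthonormalization of $f,Df,\ldots,D^{k-1}f$. For every pair $(\mu,f)$ these vectors are independent, by Vandermonde's determinant. So the inverse map exists and is smooth.
\end{proof}

\section{The model of the orbit space}\label{secModel}

\begin{con}
For $j=1,\ldots,n-1$, the polynomial $F$ has sign $\sigma_j=(-1)^{n-j}$ on the interval $(\lambda_j,\lambda_{j+1})$, and it has a unique critical point $x_j$ there. Put
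\[
h_j=|F(x_j)|,\qquad M=\min_{\sigma_j=1}h_j,\qquad m=\min_{\sigma_j=-1}h_j.
\]
Let $I_+$ and $I_-$ be the sets of indices at which these two minima are attained, and let $n_\pm=|I_\pm|\geqslant1$. For $z\in\Co$ define
\[
\ell_\pm(z)=2(|z|\mp\re z)\geqslant0,\qquad \rho_j(z)=h_j-\ell_{\sigma_j}(z).
\]
The set where all $\rho_j$ are nonnegative is
\[
\B=\{\ell_+\leqslant M,\ \ell_-\leqslant m\}
=\left\{|z|\leqslant\frac12\min\left(\frac{M}{1-\cos\Arg z},\frac{m}{1+\cos\Arg z}\right)\right\}.
\]
The functions $\ell_\pm$ are positively homogeneous, so $\dd\B$ is the union of the arcs $F_+=\B\cap\{\ell_+=M\}$ and $F_-=\B\cap\{\ell_-=m\}$. We write $\T^k=(S^1)^k$.
\end{con}

\begin{thm}\label{thmModel}
For every simple spectrum $\lambda$ there is a homeomorphism from $\Qn$ onto
\[
Z=\{(z,w)\in\Co\times\Co^{n-1}\mid |w_j|^2=\rho_j(z),\ j=1,\ldots,n-1\}
\]
under which $\po$ becomes the projection $(z,w)\mapsto z$.
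\end{thm}

The proof occupies Sections~\ref{secNonzero} and~\ref{secZero}. We first deduce Ayzenberg's results.

\begin{cor}[{\cite[Theorem 3.4]{Ay}}]
The image of $\po$ is $\B$. For $z\in\B$ the fiber $\po^{-1}(z)$ is a torus. Its dimension is $n-1$ in the interior of $\B$, is $n-1-n_\pm$ on $F_\pm\setminus F_\mp$, and is $n-1-n_+-n_-$ on $F_+\cap F_-$.
\end{cor}

\begin{proof}
The fiber of $Z$ is empty for $z\notin\B$. For $z\in\B$ it is a product of circles of radii $\sqrt{\rho_j(z)}$. The $j$-th radius vanishes exactly when $j\in I_+$ and $z\in F_+$, or $j\in I_-$ and $z\in F_-$.
\end{proof}

\begin{cor}[{\cite[Corollaries 3.6, 3.7]{Ay}}]\label{corJoin}
There is a homeomorphism
\[
\Qn\cong\Sigma(\T^{n_+}\ast\T^{n_-})\times\T^{n-1-n_+-n_-}.
\]
In particular, $\Qn\cong S^4\times\T^{n-3}$ if $n_+=n_-=1$.
\end{cor}

\begin{proof}
For $j\notin I_+\cup I_-$ we have $\rho_j>0$ on $\B$, so $w_j/|w_j|$ splits off a circle factor of $Z$. Let $Z'$ be the remaining factor. Let $C_+\subset\Co^{I_+}$ consist of the vectors whose coordinates have a common modulus at most $\sqrt M$. This is a cone over $\T^{n_+}$. Define $C_-\subset\Co^{I_-}$ in the same way using $m$.

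By the equations of $Z'$, a point of $C_+\times C_-$ prescribes nonnegative values of $\ell_+(z)$ and $\ell_-(z)$. The corresponding numbers $z$ are given by
\[
\re z=\tfrac14(\ell_--\ell_+),\qquad \im z=\pm\tfrac12\sqrt{\ell_+\ell_-}.
\]
Thus $Z'$ consists of two copies of $C_+\times C_-$ glued along
\[
\{\ell_+\ell_-=0\}=(\T^{n_+}\times C_-)\cup(C_+\times\T^{n_-})\cong\T^{n_+}\ast\T^{n_-}.
\]
Each copy is the cone over this join, so $Z'$ is its suspension. Finally, $\Sigma(S^1\ast S^1)\cong S^4$.
\end{proof}

\section{Coordinates away from the zero fiber}\label{secNonzero}

\begin{con}
Let $(a,c)\in\Ro^n\times\Ro_{>0}^n$. Put $b_i=\sqrt{c_i}$, $r=b_1\cdots b_n$, and $L=L(a,b)$. Deleting the last row and column of $L$ leaves a Jacobi matrix $J$, with eigenvalues $\mu_j$ and eigenvectors $\psi_j$, $j=1,\ldots,n-1$. Let $G(x)=\prod_j(x-\mu_j)$ and
\[
\alpha_j=b_n\psi_j(1),\qquad \beta_j=b_{n-1}\psi_j(n-1),\qquad
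y_j=(\alpha_j-|\beta_j|)\sqrt{|G'(\mu_j)|}.
\]
\end{con}

\begin{lem}\label{lemCoords}
The map $(a,c)\mapsto(\mu,y,a_n,r)$ is a diffeomorphism from $\Ro^n\times\Ro_{>0}^n$ onto $\{\mu_1<\cdots<\mu_{n-1}\}\times\Ro^{n-1}\times\Ro\times\Ro_{>0}$. Moreover,
\begin{equation}\label{eqSquare}
\sigma_jP_{a,c}(\mu_j)=y_j^2+2r.
\end{equation}
\end{lem}

\begin{proof}
By Cramer's rule, the $(1,n-1)$ entry of $(xI-J)^{-1}$ is $b_1\cdots b_{n-2}/G(x)$. Its residue at $\mu_j$ is $\psi_j(1)\psi_j(n-1)$, whence
\begin{equation}\label{eqProduct}
\alpha_j\beta_jG'(\mu_j)=r.
\end{equation}
In the basis $\psi_1,\ldots,\psi_{n-1},e_n$, the matrix $L$ is $\diag(\mu,a_n)$ with the entries $\alpha_j+\beta_j$ added in the last row and column. Hence $\det(\mu_jI-L)=-(\alpha_j+\beta_j)^2G'(\mu_j)$. The sign of $G'(\mu_j)$ is $-\sigma_j$, so \eqref{eqChar} and \eqref{eqProduct} give
\[
\sigma_jP(\mu_j)=(\alpha_j^2+\beta_j^2)\,|G'(\mu_j)|=y_j^2+2r.
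\]

To invert the map, put $u_j=\alpha_j\sqrt{|G'(\mu_j)|}$. Then $y_j=u_j-r/u_j$ by \eqref{eqProduct}. For any $(\mu,y,a_n,r)$ this equation has a unique positive solution $u_j$, which gives $\alpha_j>0$. The length of the vector $\alpha$ is $b_n$, and Lemma~\ref{lemJacobi} recovers $J$ from $(\mu,\alpha/b_n)$. Finally, $r$ determines $b_{n-1}$. All these steps are smooth.
\end{proof}

On $[\lambda_j,\lambda_{j+1}]$ the function $|F|=\sigma_jF$ strictly increases from $0$ to $h_j$ and then strictly decreases to $0$. So
\[
\varphi_j(x)=\sgn(x-x_j)\sqrt{h_j-\sigma_jF(x)}
\]
is a homeomorphism of this interval onto $[-\sqrt{h_j},\sqrt{h_j}]$.

\begin{prop}\label{propNonzero}
For every $z\neq0$ the continuous functions
\[
w_j(a,c)=\varphi_j(\mu_j)+\sqrt{-1}\,y_j,\qquad j=1,\ldots,n-1,
\]
map $S(\re z,|z|)$ bijectively onto $\{w\in\Co^{n-1}\mid |w_j|^2=\rho_j(z)\text{ for all }j\}$.
\end{prop}

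\begin{proof}
Fix $r=|z|$. The monic polynomials $P$ and $F+2\re z$ coincide if and only if they have the same coefficient at $x^{n-1}$ and agree at the $n-1$ points $\mu_j$. By \eqref{eqSquare}, these conditions read
\begin{gather}
a_n+\textstyle\sum_j\mu_j=\sum_i\lambda_i,\label{eqTrace}\\
\sigma_jF(\mu_j)=y_j^2+\ell_{\sigma_j}(z),\qquad j=1,\ldots,n-1.\label{eqOval}
\end{gather}
The first one merely determines $a_n$.

At a point of $S(\re z,|z|)$ the matrix $J$ is a principal submatrix of a matrix in $\Xn$, so $\mu_j\in[\lambda_j,\lambda_{j+1}]$ by Cauchy's interlacing theorem. Conversely, any solution of \eqref{eqOval} with $\mu_j\in[\lambda_j,\lambda_{j+1}]$ has $\mu_j<\mu_{j+1}$, because the numbers $F(\mu_j)+2\re z=\sigma_j(y_j^2+2r)$ alternate in sign. By Lemma~\ref{lemCoords}, the set $S(\re z,|z|)$ is therefore parametrized by all solutions of \eqref{eqOval} with $(\mu_j,y_j)\in[\lambda_j,\lambda_{j+1}]\times\Ro$.

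The function $w_j$ identifies this strip with the strip $|\re w_j|\leqslant\sqrt{h_j}$, and turns \eqref{eqOval} into $|w_j|^2=\rho_j(z)$. Since $\rho_j(z)\leqslant h_j$, every solution of the last equation lies in the strip.
\end{proof}

\section{A collar of the zero fiber}\label{secZero}

\begin{lem}\label{lemRank}
At every point of $S(0,0)$, the $2n$ polynomials $\dd P/\dd a_i$ and $c_i\,\dd P/\dd c_i$ span the space of real polynomials of degree less than $n$.
\end{lem}

\begin{proof}
Some $c_i$ vanishes, so after a cyclic renumbering $L(a,\sqrt c)$ is a direct sum of Jacobi matrices. Its spectrum is $\lambda$. Apply Lemma~\ref{lemJacobi} to the block containing $\lambda_k$, and replace this eigenvalue by $\lambda_k+t$ for small $t$. We get a smooth curve of matrices along which the vanishing $c_i$ stay zero. Its velocity is thus a combination of the vectors $\dd/\dd a_i$ and $c_i\,\dd/\dd c_i$. Along the curve $P$ is the characteristic polynomial, so $dP/dt=-F(x)/(x-\lambda_k)$. These $n$ polynomials form a basis, by Lagrange interpolation.
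\end{proof}

Let $N_\eps$ be the union of the sets $S(s,r)$ with $|s|\leqslant\eps$ and $0\leqslant r\leqslant\eps$.

\begin{prop}\label{propCollar}
For all small $\eps>0$ there is a continuous map $R\colon N_\eps\to N_\eps$ which sends each $S(s,r)\subset N_\eps$ bijectively onto $S(s,\eps)$, and is the identity for $r=\eps$.
\end{prop}

\begin{proof}
On $N_\eps$ the characteristic polynomial of $L=L(a,\sqrt c)$ differs from $F$ by a constant. As $n\geqslant3$, it follows that $\sum a_i^2+2\sum c_i=\tr L^2=\sum\lambda_i^2$. So the nested sets $N_\eps$ are compact, and their intersection is $S(0,0)$. Hence some $N_\delta$, $\delta>0$, lies in the open set $U\subset\Ro^{2n}$ where the conclusion of Lemma~\ref{lemRank} holds.

There are smooth functions $f_i,g_i$ on $U$ such that the vector field
\[
\xi=\sum_{i=1}^n f_i\frac{\dd}{\dd a_i}+\sum_{i=1}^n(1+g_ic_i)\frac{\dd}{\dd c_i}
\]
satisfies $\xi P=0$. Indeed, this is a system of $n$ linear equations for $f_i,g_i$. Its matrix $A$ has rank $n$ on $U$, so it has the smooth right inverse $A^{\top}(AA^{\top})^{-1}$. The flow of $\xi$ preserves $s$. Since $\xi c_i=1$ wherever $c_i=0$, a trajectory starting in $N_\delta$ has all $c_i>0$ at positive times.

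Let $|g_i|\leqslant C$ on $N_\delta$, and put $q=(c_1\cdots c_n)^{1/n}=r^{2/n}$. At the points of $N_\delta$ with $q>0$, the inequality of arithmetic and geometric means gives
\[
\xi q=\frac qn\sum_{i=1}^n\Bigl(\frac1{c_i}+g_i\Bigr)\geqslant1-Cq.
\]
Take $\eps\leqslant\delta$ with $C\eps^{2/n}\leqslant\frac12$, so that $\xi q\geqslant\frac12$ on $N_\eps\cap\{q>0\}$. A trajectory can be continued as long as it stays in the compact set $N_\eps$. Therefore the trajectory through any point of $N_\eps$ reaches $r=\eps$ in finite forward time and $r=0$ in finite backward time, and $r$ strictly increases in between.

Thus $N_\eps$ is a disjoint union of arcs, each having constant $s$ and meeting every level $r\in[0,\eps]$ once. Let $R$ send a point to the end of its arc. A trajectory crosses the level $r=\eps$ transversally and upwards, hence only once. So $R$ is continuous by the implicit function theorem.
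\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmModel}]
Take $\eps$ as in Proposition~\ref{propCollar} with $4\eps<\min(M,m)$. Then all $\rho_j$ are positive on the disc $|z|\leqslant\eps$. For $z$ in this disc, $R$ maps $\po^{-1}(z)=S(\re z,|z|)$ bijectively onto $S(\re z,\eps)$. The latter set is the fiber over a point of modulus $\eps$. By Proposition~\ref{propNonzero}, the functions $w_j/|w_j|$ map it bijectively onto $\T^{n-1}$.

Using \eqref{eqOrbits}, define a map $\Qn\to Z$ by $(z;a,c)\mapsto(z,W)$, where
\[
W_j=\begin{cases}
w_j(a,c), & |z|\geqslant\eps,\\[1ex]
\sqrt{\rho_j(z)}\;\dfrac{w_j(R(a,c))}{|w_j(R(a,c))|}, & |z|\leqslant\eps.
\end{cases}
\]
The two formulas agree for $|z|=\eps$, so the map is continuous. It is bijective over each $z$, by Proposition~\ref{propNonzero} in the first case and by the previous paragraph in the second. Since $\Qn$ is compact and $Z$ is Hausdorff, it is a homeomorphism.
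\end{proof}

\section{Smooth and singular isospectral spaces}\label{secSmooth}

The second assertion below is \cite[Theorem 3.9]{Ay}, and we use the same local homology argument. In \cite{Ay} smoothness is obtained for generic $\lambda$ from Sard's theorem.

\begin{thm}
If $n_+=n_-=1$, then $\Xn$ is a smooth $2n$-dimensional submanifold of the space of periodic tridiagonal matrices. Otherwise $\Xn$ is not a homology manifold.
\end{thm}

\begin{proof}
Let $n_+=n_-=1$. The curves in the proof of Lemma~\ref{lemRank}, together with $T$-invariance, show that $L\mapsto\det(xI-L)$ is a submersion to the monic polynomials at the points of $\Xn$ with $B=0$.

On the set of all periodic tridiagonal matrices with $B\neq0$, Lemma~\ref{lemCoords} provides the coordinates $\mu$, $y$, $a_n$, $z=B$, and $\Arg b_1,\ldots,\Arg b_{n-1}$. In these coordinates $\Xn$ is given by \eqref{eqTrace} and \eqref{eqOval}. Only \eqref{eqTrace} involves $a_n$. Among the other equations, only the $j$-th involves $(\mu_j,y_j)$, and its differential in these two variables vanishes only if $w_j=0$. So it suffices to check that the forms $d\ell_{\sigma_j}$ with $\rho_j(z)=0$ are independent. There is at most one such $j$ of each sign. Each form is nonzero, since $\ell_{\sigma_j}$ is homogeneous and positive at $z$. If both signs occur, then $4(\im z)^2=\ell_+\ell_->0$, so $d|z|$ and $d\re z$ are independent, and so are $d\ell_+$ and $d\ell_-$.

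Now let $k=n_+>1$ and $z_0=-M/4$. Near $z_0$ the functions $\ell_+$ and $\im z$ are coordinates on $\Co$, and $\rho_j>0$ for $j\notin I_+$. So at a point over $z_0$ the space $Z$ is locally the product of $\Ro^{n-k}$ and the cone $C_+$ from the proof of Corollary~\ref{corJoin}, taken at its apex. Over $z\neq0$ the arguments of $b_1,\ldots,b_{n-1}$ identify $\Xn$ with $\Qn\times\T^{n-1}$. Hence $\Xn$ is locally $C_+\times\Ro^{2n-k-1}$, and its local homology in degree $i$ is $\widetilde H_{i-2n+k}(\T^k)$. This group is nonzero for both $i=2n$ and $i=2n-1$, which is impossible in a homology manifold. If $n_->1$, argue in the same way at $z_0=m/4$.
\end{proof}

\end{document}
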